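\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\roman*),itemsep=0pt,topsep=2pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\B}{\mathcal{B}}

\title{An asymptotically optimal treewidth bound\\ for graphs without a wheel minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must the treewidth of a graph be to force the wheel with $k$ spokes as a minor?
Complete graphs show that the answer is at least $k$.
Raymond and Thilikos proved an upper bound of $36k-2$, which was lowered to $2k+\mathcal{O}(\sqrt{k})$ by Gollin, Hendrey, Oum, and Reed, and then to $\max\{\frac32k-3,k\}$ by Liu and Yoo.
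We prove that treewidth $k+16\sqrt{k}+40$ suffices.
This settles the problem asymptotically: the optimal leading constant is $1$.
The proof grows a long path towards a bramble and then closes it into a cycle.
Closing the path may destroy many spokes, and we show that it can be done in a way that creates almost as many new ones.
\end{abstract}

\section{Introduction}

By the Grid Theorem of Robertson and Seymour \cite{RS86}, excluding a graph $H$ as a minor bounds the treewidth exactly when $H$ is planar.
For a planar graph $H$, let $f(H)$ be the least integer such that every graph of treewidth at least $f(H)$ contains $H$ as a minor.
Much work has gone into estimating this function.
It is bounded by a polynomial in $|V(H)|$ (see \cite{CT21}), and it is superlinear in $|V(H)|$ when $H$ is a square grid \cite{RST94}.

The complete graph on $|V(H)|-1$ vertices shows that $f(H)\geq |V(H)|-1$.
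One would like to know for which graphs $H$ this trivial bound is the truth, or close to it.
It is exact for forests \cite{BRST91} and for cycles (see \cite{Bir03}).
Liu and Yoo \cite{LY25} recently extended both results to all \emph{apex-forests}, the graphs that can be turned into a forest by deleting at most one vertex.

Wheels are the natural next case.
For $k\geq 3$, the wheel $W_k$ consists of a cycle of length $k$, the \emph{rim}, and one further vertex, the \emph{hub}, joined to the rim by $k$ edges, the \emph{spokes}.
Deleting a single rim edge turns a wheel into an apex-forest.
Unlike apex-forests, however, wheels are $3$-connected, and this one edge has so far cost a constant factor.
The trivial bound reads $f(W_k)\geq k$, while the known upper bounds are the following.
\begin{center}
\begin{tabular}{ll}
Raymond and Thilikos \cite{RT17} & $f(W_k)\leq 36k-2$\\
Gollin, Hendrey, Oum, and Reed \cite{GHOR24} & $f(W_k)\leq 2k+\mathcal{O}(\sqrt{k})$\\
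Liu and Yoo \cite{LY25} & $f(W_k)\leq \max\{\frac32k-3,\,k\}$
\end{tabular}
\end{center}
The last bound gives $f(W_k)=k$ for $k\leq 6$.
Liu and Yoo raise the possibility that equality holds for all $k$, as a step towards determining $f(H)$ for all planar graphs $H$ without two disjoint cycles.

\subsection{Our results}

We show that the trivial lower bound for wheels is correct up to a lower-order term.

\begin{theorem}\label{thm:main}
For every integer $k\geq 3$, every graph of treewidth at least $k+4\lceil 4\sqrt{k}\,\rceil+36$ contains $W_k$ as a minor.
Consequently, $k\leq f(W_k)<k+16\sqrt{k}+40$.
\end{theorem}

Thus $f(W_k)/k$ tends to $1$.
Theorem~\ref{thm:main} improves on the bound of Liu and Yoo for all $k\geq 1200$; we have not optimised the constants.
It does not determine $f(W_k)$ exactly, and whether $f(W_k)=k$ for all $k$ remains open.

If deleting one vertex of $H$ leaves a cycle, then $H$ is a spanning subgraph of a wheel.
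This gives the following.

\begin{corollary}
If $H$ is an $n$-vertex graph with a vertex whose deletion leaves a cycle, then $f(H)=n+\mathcal{O}(\sqrt{n})$.
\end{corollary}

\subsection{Our method: Replacing lost spokes}

A bramble of order greater than $t$ yields a model of any $t$-vertex tree together with a connected set $D$ that is adjacent to all branch sets.
If the tree is a path, only one edge of a wheel is missing.
That edge has to be routed through $D$, which is also meant to be the hub.
Such a route may split $D$ and cut off a large share of the spokes.

We use a path with a few extra leaves, and we find about $4\sqrt{k}$ disjoint routes through $D$, each of which closes a cycle.
If one of them avoids a member of the bramble inside $D$, then that member provides a hub.
Otherwise all routes meet all such members, and so any two routes are joined by many disjoint paths.

In this second case either some route cuts off few spokes, or most routes are stacked one after another, like the rows of a grid.
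A path that winds through four consecutive rows gains $\Omega(\sqrt{k})$ new spokes.
We partition the rows into groups, each of which gives one way of closing the cycle.
An averaging argument shows that, for one of the groups, the gain makes up for the loss to within $\mathcal{O}(\sqrt{k})$.

\subsection{Related work}

Growing a tree one leaf at a time along a sequence of linked separations is an idea of Bienstock, Robertson, Seymour, and Thomas \cite{BRST91} and of Diestel \cite{Die95}.
Leaf and Seymour \cite{LS15} adapted it to treewidth with a loss of a factor $\frac32$, and Raymond and Thilikos \cite{RT17} used their result to find wheels.
Liu and Yoo \cite{LY25} removed this loss for apex-forests, working with tree-decompositions.
Section~\ref{sec:regions} gives a version of these arguments for brambles, because we need a minimality property of the final separation.

Applying Menger's theorem to subgraphs that meet many members of a bramble is a technique of Birmel\'e, Bondy, and Reed \cite{BBR07}.
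Gollin et al.\ \cite{GHOR24} developed it to find two disjoint cycles joined by $k$ disjoint paths, which is the source of their bound for wheels.
They also use the fact that a grid of side $\mathcal{O}(\sqrt{k})$ already contains the desired minor.
Since their structure has at least $2k$ vertices, it cannot lead to a leading constant below $2$.
The main new ingredient of the present paper is the closing argument of Section~\ref{sec:closing}.

For further recent results on excluding apex-forests see \cite{CHJM26,CJR26}, and for disjoint unions of cycles see \cite{GHOR24,JM26}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$.
Let $G$ be a graph and $X\subseteq V(G)$.
We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$, and $N[X]=X\cup N(X)$.
The set $X$ is \emph{connected} if it is non-empty and $G[X]$ is connected.
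We often identify paths, cycles, and components with their vertex sets.
Disjoint always means vertex-disjoint.

For $X,Y\subseteq V(G)$, an \emph{$X$-$Y$-path} is a path whose only vertex in $X$ is its first vertex and whose only vertex in $Y$ is its last vertex.
The \emph{interior} of a path is the set of its vertices other than its ends.
By Menger's theorem, either there are $n$ disjoint $X$-$Y$-paths, or some set of fewer than $n$ vertices meets all $X$-$Y$-paths.

\paragraph{Minors and wheels.}
A \emph{model} of a graph $H$ in $G$ is a family $(M_v)_{v\in V(H)}$ of disjoint connected sets, the \emph{branch sets}, such that $G$ has an edge between $M_u$ and $M_v$ whenever $uv\in E(H)$.
The graph $H$ is a minor of $G$ if and only if it has a model in $G$.
All wheels in this paper are found as follows.

\begin{observation}\label{obs:wheel}
Let $k\geq 3$, let $C$ be a cycle in a graph $G$, and let $Z$ be a connected set disjoint from $C$.
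If there are $k$ disjoint connected sets, each meeting both $C$ and $N[Z]$, then $W_k$ is a minor of $G$.
\end{observation}

\begin{proof}
Let $Z^+$ be the component of $G-C$ containing $Z$.
Each of the $k$ sets is connected, meets $N[Z^+]$, and is not contained in $Z^+$.
It therefore contains a vertex of $N(Z^+)\subseteq V(C)$.
So $Z^+$ has at least $k$ neighbours on $C$.
Contract $Z^+$ to a single vertex and contract $C$ onto $k$ of these neighbours.
\end{proof}

\paragraph{Brambles.}
A \emph{bramble} in $G$ is a family $\B$ of connected sets such that any two of them intersect or are joined by an edge.
Its \emph{order} is the minimum size of a set of vertices that meets every member of $\B$.
The treewidth $\tw(G)$ enters our proofs only through the following theorem.

\begin{theorem}[Seymour and Thomas \cite{ST93}]\label{thm:duality}
For every integer $t\geq 0$, a graph $G$ satisfies $\tw(G)\geq t$ if and only if it has a bramble of order greater than $t$.
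\end{theorem}

\section{Tight regions of a bramble}\label{sec:regions}

Throughout this section, $\B$ is a bramble in a graph $G$.
A \emph{region} is a connected set that contains a member of $\B$.
A region $D$ is \emph{tight} if $|N(D')|>|N(D)|$ for every region $D'\subsetneq D$.

\begin{observation}\label{obs:region}
Let $D$ be a region, let $Y\supseteq N(D)$, and let $B\in\B$ be disjoint from $Y$.
Then the component $D'$ of $G-Y$ containing $B$ is a region with $D'\subseteq D\setminus Y$ and $N(D')\subseteq Y$.
\end{observation}

\begin{proof}
Since $D$ contains a member of $\B$, the set $B$ meets $N[D]$, and hence it meets $D$.
So $D'$ is a connected set that meets $D$ and avoids $N(D)$, which gives $D'\subseteq D$.
The other assertions are immediate.
\end{proof}

We say that a graph $T$ is \emph{rooted at} a region $D$ if $|N(D)|=|V(T)|$ and $T$ has a model in $G-D$ in which every branch set contains exactly one vertex of $N(D)$.
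This vertex is the \emph{root} of the branch set.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree on $t$ vertices.
If $\B$ has order greater than $t$, then $T$ is rooted at some tight region.
\end{lemma}

\begin{proof}
We use induction on $t$, starting with the empty tree.
For $t=0$, let $D$ be a component of $G$ that contains a member of $\B$.
Then $N(D)=\emptyset$, and $D$ is tight because every non-empty proper subset of $D$ has a neighbour.

Let $t\geq 1$ and let $u$ be a vertex of degree at most one in $T$.
By induction, $T-u$ is rooted at a tight region $D$, so $|N(D)|=t-1$.
If $t\geq 2$, let $v$ be the neighbour of $u$ in $T$ and choose $y\in D$ adjacent to the root of the branch set of $v$.
If $t=1$, choose any $y\in D$.
Let $X=N(D)\cup\{y\}$.

Since $|X|=t$, some member of $\B$ avoids $X$.
By Observation~\ref{obs:region}, there is a region $D'\subseteq D\setminus\{y\}$ with $|N(D')|\leq t$.
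Choose such a region $D'$ minimal under inclusion.
As $D$ is tight, $|N(D')|=t$.
By minimality, $D'$ is tight as well.

We claim that $G-D'$ contains $t$ disjoint $X$-$N(D')$-paths.
Otherwise some set $Y\subseteq V(G)\setminus D'$ with $|Y|\leq t-1$ meets all such paths.
Let $D''$ be the component of $G-Y$ containing $D'$.
A path from $X$ to $D'$ passes through $N(D')$ before it first enters $D'$, so it meets $Y$.
Hence $D''$ avoids $X$, and therefore $D''\subseteq D\setminus\{y\}$.
But $D''$ is a region with $|N(D'')|\leq t-1=|N(D)|$, contrary to the tightness of $D$.

These $t$ paths use all of $X$ as first vertices and all of $N(D')\subseteq N[D]$ as last vertices.
If such a path has more than one vertex, then the part after its first vertex avoids $X$ and ends in $D$, so this part lies in $D\setminus\{y\}$.
In particular it avoids all old branch sets.
Add to each old branch set the path starting at its root, and let the path starting at $y$ be the branch set of $u$.
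The resulting model shows that $T$ is rooted at $D'$.
\end{proof}

Contracting the region in Lemma~\ref{lem:tree} to a vertex recovers the theorem of Liu and Yoo on apex-forests.
For wheels we also need disjoint paths through the region.

\begin{lemma}\label{lem:link}
Let $D$ be a tight region and let $L,R\subseteq N(D)$ be disjoint sets of size $m$.
If $\B$ has order greater than $|N(D)|+m$, then $G[D\cup L\cup R]$ contains $m$ disjoint $L$-$R$-paths.
\end{lemma}

\begin{proof}
Otherwise some set $Y$ with $|Y|<m$ meets all $L$-$R$-paths of $G[D\cup L\cup R]$.
Some member of $\B$ avoids $N(D)\cup Y$, so Observation~\ref{obs:region} gives a region $D'\subseteq D\setminus Y$ with $N(D')\subseteq N(D)\cup Y$.
Since $D'$ is connected, it cannot have neighbours in both $L\setminus Y$ and $R\setminus Y$.
By symmetry we may assume that $N(D')\subseteq (N(D)\setminus L)\cup Y$.
Then $|N(D')|<|N(D)|$, contrary to the tightness of $D$.
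\end{proof}

\section{Closing a broom into a wheel}\label{sec:closing}

The \emph{$(p,m)$-broom} is the tree consisting of a path
\[
x_1x_2\cdots x_p\,a_1a_2\cdots a_m
\]
and $m$ further vertices $b_1,\dots,b_m$, each adjacent to $x_1$.
The vertices $x_1,\dots,x_p$ will lie on the rim of our wheel.
The rim will leave the path at some vertex $a_i$ and return through one of the leaves $b_j$.
The unused vertices $a_{i+1},\dots,a_m$ are then free to hold the hub together.
No brambles are needed in this section.

\subsection{Gaining spokes in four consecutive rows}

We begin with the local step that creates new spokes.
In its application, $S$ will be part of the rim and $R'$ will be part of the hub.

\begin{lemma}\label{lem:zigzag}
Let $m\geq 1$ and let $R_1,R_2,R_3,R_4$ be disjoint paths in a graph $F$.
Suppose that
\begin{enumerate}
\item there are $m+1$ disjoint $R_1$-$R_4$-paths,
\item every $R_1$-$R_4$-path meets $R_2$, and
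\item every $R_2$-$R_4$-path meets $R_3$.
\end{enumerate}
Then there exist an $R_1$-$R_4$-path $S$, a non-empty initial segment $R'$ of $R_2$ disjoint from $S$, and at least $m/2$ disjoint $R_1$-$R_4$-paths whose interiors each meet both $R'$ and $S$.
\end{lemma}

\begin{proof}
Fix $m+1$ disjoint $R_1$-$R_4$-paths and call them \emph{columns}.
For a column $Q$, let $g(Q)$ be the first vertex along $R_2$ that belongs to $Q$, and let $h(Q)$ be the last vertex along $Q$ that belongs to $R_3$.
By ii) and iii), both vertices exist, and $Q$ meets $R_3$ after its last visit to $R_2$.
So the part of $Q$ from $h(Q)$ to its end avoids $R_2$.

Let $Q_0$ be the column for which $g(Q_0)$ comes last along $R_2$, and let $R'$ be the part of $R_2$ strictly before $g(Q_0)$.
Then $R'$ avoids $Q_0$ and meets each of the other $m$ columns.

Let $z$ be the first vertex along $Q_0$ that belongs to $R_3$.
For the columns $Q\neq Q_0$, the vertices $h(Q)$ lie in $R_3-z$.
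One of the at most two components of $R_3-z$ contains at least $m/2$ of them.
Let $\mathcal{Q}$ be the set of the corresponding columns, and choose $Q_1\in\mathcal{Q}$ with $h(Q_1)$ farthest from $z$ along $R_3$.

Let $S$ follow $Q_0$ from its start to $z$, then $R_3$ from $z$ to $h(Q_1)$, and then $Q_1$ to its end.
The first and third of these pieces are disjoint, and each meets $R_3$ in only one vertex.
Hence $S$ is an $R_1$-$R_4$-path.
None of the three pieces meets $R'$.
Finally, the interior of every $Q\in\mathcal{Q}$ contains both $g(Q)\in R'$ and $h(Q)\in S$.
\end{proof}

\subsection{Balancing gains and losses}

\begin{theorem}\label{thm:closing}
Let $k\geq 3$ and $m$ be positive integers with $m(m-9)\geq 16k$, and let $p=k+m$.
Let $G$ be a graph containing the $(p,m)$-broom as a subgraph, and let $D$ be a connected set disjoint from the broom.
Suppose that
\begin{enumerate}
\item each of $x_1,\dots,x_p$ has a neighbour in $D$,
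\item $G[D]$ contains disjoint paths $P_1,\dots,P_m$ such that, for every $i\in[m]$, the first vertex of $P_i$ is adjacent to $a_i$ and its last vertex is adjacent to $b_i$, and
\item for all distinct $i,j\in[m]$, there are $m+1$ disjoint $P_i$-$P_j$-paths in $G[D]$.
\end{enumerate}
Then $W_k$ is a minor of $G$.
\end{theorem}

\begin{proof}
Suppose that $G$ has no $W_k$ minor.
Let $F=G[D]$.
We call $P_1,\dots,P_m$ the \emph{rows}, and we call the components of $F-(P_1\cup\dots\cup P_m)$ the \emph{bridges}.

Let $J$ be the graph on $[m]$ in which distinct $i$ and $j$ are adjacent if there is an edge between $P_i$ and $P_j$, or a bridge with neighbours in both.
The indices of the rows visited by a path of $F$, listed in order and without immediate repetitions, form a walk in $J$.

Assign every bridge to one row in which it has a neighbour.
The \emph{cell} $D_i$ is the union of $P_i$ and the bridges assigned to it.
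The cells are connected and partition $D$, and an edge between distinct cells $D_i$ and $D_j$ implies $ij\in E(J)$.
Since $F$ is connected, $J$ has a spanning tree $\Theta$ such that, for every $ij\in E(\Theta)$, there is an edge between $D_i$ and $D_j$.

For each of $x_1,\dots,x_p$ choose one neighbour in $D$.
The \emph{weight} $w(i)$ is the number of these $p$ vertices whose chosen neighbour lies in $D_i$.
The weights sum to $p$.
For a path $\pi$ in $\Theta$, we write $w(\pi)$ for the total weight of its vertices.

Call $i\in[m]$ \emph{plain} if $i$ has degree two in $\Theta$ and $J-i$ is disconnected.
In that case $J$ has no edge between the two components of $\Theta-i$.

\medskip
\noindent\textbf{Claim 1:} Fewer than $2p/m-2$ vertices of $\Theta$ are not plain.
\smallskip

Suppose that $J-i$ is connected.
Then all cells other than $D_i$ lie in one component $Z$ of $F-P_i$.
The set $Z$ is disjoint from the cycle $x_1\cdots x_pa_1\cdots a_iP_ib_ix_1$ and has at least $p-w(i)$ neighbours on it.
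By Observation~\ref{obs:wheel} we have $p-w(i)<k$, that is, $w(i)>m$.

Hence the number $\lambda$ of vertices $i$ for which $J-i$ is connected is less than $p/m$.
These vertices include all leaves of $\Theta$, so $\Theta$ has at most $\lambda-2$ vertices of degree at least three.
Thus at most $2\lambda-2$ vertices are not plain, which proves Claim~1.

\medskip
A \emph{block} is a path $i_1i_2i_3i_4$ in $\Theta$ whose four vertices are plain.
Its \emph{core} is the union of $P_{i_2}$, $P_{i_3}$, and all bridges that have a neighbour in $P_{i_2}\cup P_{i_3}$.

\medskip
\noindent\textbf{Claim 2:} Let $i_1i_2i_3i_4$ be a block with core $I$.
\begin{enumerate}[label=\alph*)]
\item The rows $P_{i_1},P_{i_2},P_{i_3},P_{i_4}$ satisfy the hypotheses of Lemma~\ref{lem:zigzag} in $F$.
\item In $F$, every bridge in $I$ has all its neighbours in these four rows. In particular, $I\subseteq D_{i_1}\cup D_{i_2}\cup D_{i_3}\cup D_{i_4}$.
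\item The interior of every $P_{i_1}$-$P_{i_4}$-path of $F$ is contained in $I$.
\end{enumerate}
\smallskip

Since $i_2$ is plain, it separates $i_1$ from $i_4$ in $J$.
Since $i_3$ is plain, it separates $i_2$ from $i_4$ in $J$.
Together with hypothesis iii) of the theorem, this gives a).

Every vertex outside the block is separated from $i_2$ and $i_3$ in $\Theta$ by $i_1$ or by $i_4$.
As $i_1$ and $i_4$ are plain, the same holds in $J$.
So all neighbours of $i_2$ and $i_3$ in $J$ belong to the block, and b) follows.
It also follows that all neighbours of $I$ in $F$ lie in $P_{i_1}\cup P_{i_4}$.
The interior of a $P_{i_1}$-$P_{i_4}$-path avoids these two rows and, by a), is a connected set meeting $I$.
This gives c) and proves Claim~2.

\medskip
Next we partition $[m-1]$ into paths of $\Theta$, which we call \emph{strands}.
Start with $U=\{m\}$.
As long as $U\neq[m]$, let $i$ be the smallest index outside $U$.
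The next strand is the path that starts at $i$, follows $\Theta$ towards $m$, and stops just before its first vertex in $U$.
We then add the vertices of this strand to $U$.
Throughout the process, $U$ induces a subtree of $\Theta$ containing $m$.

For a strand $\pi$, let $q(\pi)$ be the maximum number of disjoint blocks contained in $\pi$.

\medskip
\noindent\textbf{Claim 3:} Every strand $\pi$ satisfies $w(\pi)>m+q(\pi)\,m/2$.
\smallskip

Let $i$ be the first and $j$ the last vertex of $\pi$, and let $U$ be the set of indices just before $\pi$ was chosen.
Fix $q=q(\pi)$ disjoint blocks in $\pi$, numbered and oriented in the direction of $\pi$, and let $I_1,\dots,I_q$ be their cores.
By Claim~2\,b), the cores are disjoint and lie in the cells of $\pi$.

Apply Lemma~\ref{lem:zigzag} to the rows of the $h$-th block, for each $h\in[q]$.
We obtain a path $S_h$, an initial segment $R'_h$ of the second row of the block, and at least $m/2$ disjoint paths whose interiors meet both $S_h$ and $R'_h$.
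By Claim~2\,c), these interiors and the interior of $S_h$ lie in $I_h$.

\emph{The rim.}
Deleting the two middle vertices of each chosen block splits $\pi$ into non-empty subpaths $\pi_0,\dots,\pi_q$.
The union of the cells of $\pi_h$ is connected.
Let $Y_h$ be obtained from this union by removing all vertices that lie in a core.
Only bridges are removed.
As $\pi_h$ contains at most one vertex of each chosen block, Claim~2\,b) shows that the neighbours of a removed bridge within the union all lie in a single row.
Hence $Y_h$ is connected, and it contains all rows of $\pi_h$.

The sets $Y_0,\dots,Y_q,I_1,\dots,I_q$ are pairwise disjoint, and $S_h$ runs from $Y_{h-1}$ through $I_h$ to $Y_h$.
Joining $S_1,\dots,S_q$ by paths inside $Y_0,\dots,Y_q$, we obtain a path $S$ from the first vertex of $P_i$ to the last vertex of $P_j$.
It contains every $S_h$, avoids every $R'_h$, and stays in the cells of $\pi$.
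(If $q=0$, then $S$ is any path in $Y_0$ with these ends.)
Let $C$ be the cycle
\[
x_1\cdots x_p\,a_1\cdots a_i\,S\,b_j\,x_1 .
\]

\emph{The hub.}
Let
\[
Z=\{a_{i+1},\dots,a_m\}\;\cup\bigcup_{r\in[m]\setminus V(\pi)}D_r\;\cup\;\bigcup_{h\in[q]}R'_h .
\]
This set is disjoint from $C$, and we check that it is connected.
Since $i<m$, the vertices $a_{i+1},\dots,a_m$ form a non-empty path.
The cells $D_r$ with $r\in U$ have a connected union, which contains $P_m$ and hence a neighbour of $a_m$.
By the choice of $i$, every index $r\notin U$ other than $i$ is larger than $i$.
For such an index, $a_r$ belongs to $Z$ and is adjacent to the first vertex of $P_r$.
This attaches all the remaining cells in $Z$.
It also attaches each $R'_h$, because the second vertex of a block in $\pi$ lies outside $U$ and differs from $i$.

\emph{The spokes.}
At least $p-w(\pi)$ of the vertices $x_1,\dots,x_p$ lie in $N(Z)$.
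In addition, the cores contain at least $qm/2$ disjoint connected sets that meet both $C$ and $Z$.
These sets lie in $D$, so they avoid $x_1,\dots,x_p$.
Observation~\ref{obs:wheel} therefore gives
\[
p-w(\pi)+qm/2<k .
\]
Since $p=k+m$, this proves Claim~3.

\medskip
It remains to count the rows.
Suppose that a strand $\pi$ has $n(\pi)$ vertices that are not plain.
Its plain vertices form at most $n(\pi)+1$ subpaths, and each of these can be divided into blocks with at most three vertices left over.
Using Claim~3, we get
\[
|V(\pi)|\;\leq\; n(\pi)+4q(\pi)+3\big(n(\pi)+1\big)\;<\;4n(\pi)+\frac{8\,w(\pi)}{m}.
\]
Summing over all strands and using Claim~1 yields
\[
m-1\;<\;4\Big(\frac{2p}{m}-2\Big)+\frac{8p}{m}\;=\;\frac{16k}{m}+8 .
\]
Thus $m(m-9)<16k$, a contradiction.
\end{proof}

\section{Excluding a wheel minor}\label{sec:main}

We now combine the two previous sections.
We root a broom at a tight region and link its ends through that region.
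The bramble then either provides a hub directly or supplies hypothesis iii) of Theorem~\ref{thm:closing}.

\begin{mainagain}
For every integer $k\geq 3$, every graph of treewidth at least $k+4\lceil 4\sqrt{k}\,\rceil+36$ contains $W_k$ as a minor.
Consequently, $k\leq f(W_k)<k+16\sqrt{k}+40$.
\end{mainagain}

\begin{proof}
The complete graph $K_k$ has treewidth $k-1$ and no $W_k$ minor, so it suffices to prove the first statement.
Let $m=\lceil 4\sqrt{k}\,\rceil+9$ and $p=k+m$, and note that $m(m-9)\geq 16k$.
Let $G$ be a graph with $\tw(G)\geq k+4m=p+3m$.
By Theorem~\ref{thm:duality}, $G$ has a bramble $\B$ of order greater than $p+3m$.

The $(p,m)$-broom has $p+2m$ vertices, so by Lemma~\ref{lem:tree} it is rooted at a tight region $D$.
We give each root the name of the corresponding vertex of the broom, so that
\[
N(D)=\{x_1,\dots,x_p,\;a_1,\dots,a_m,\;b_1,\dots,b_m\}.
\]
Let $G'$ be obtained from $G[N[D]]$ by adding the edges of the broom.
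Contracting every branch set onto its root shows that $G'$ is a minor of $G$.
It is therefore enough to find a $W_k$ minor in $G'$.

By Lemma~\ref{lem:link}, $G$ contains $m$ disjoint paths $Q_1,\dots,Q_m$ from $\{a_1,\dots,a_m\}$ to $\{b_1,\dots,b_m\}$ whose interiors lie in $D$.
After renumbering these paths and the leaves $b_1,\dots,b_m$, we may assume that $Q_i$ runs from $a_i$ to $b_i$.

\medskip
\noindent\textbf{Case 1:} Some path $Q_i$ avoids a member of $\B$ contained in $D$.
\smallskip

By Observation~\ref{obs:region}, there is a region $D'\subseteq D\setminus V(Q_i)$ with $N(D')\subseteq N(D)\cup V(Q_i)$.
Since $D$ is tight, $|N(D')|\geq p+2m$.
Hence at least $p\geq k$ neighbours of $D'$ belong to $\{x_1,\dots,x_p\}\cup V(Q_i)$.
All of them lie on the cycle of $G'$ formed by $Q_i$ and the path $b_ix_1\cdots x_pa_1\cdots a_i$.
This cycle is disjoint from $D'$, so $G'$ has a $W_k$ minor by Observation~\ref{obs:wheel}.

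\medskip
\noindent\textbf{Case 2:} Every path $Q_i$ meets every member of $\B$ contained in $D$.
\smallskip

Since $D$ contains a member of $\B$, each $P_i=Q_i-\{a_i,b_i\}$ is a non-empty path in $G[D]=G'[D]$.
So $G'$ and $D$ satisfy hypotheses i) and ii) of Theorem~\ref{thm:closing}.

To verify iii), let $i\neq j$ and let $Y\subseteq D$ with $|Y|\leq m$.
As $|N(D)\cup Y|\leq p+3m$, some member $B$ of $\B$ avoids $N(D)\cup Y$.
By Observation~\ref{obs:region}, $B\subseteq D\setminus Y$.
Thus $B$ meets both $P_i$ and $P_j$, and so it contains a $P_i$-$P_j$-path that avoids $Y$.
By Menger's theorem, $G[D]$ contains $m+1$ disjoint $P_i$-$P_j$-paths.
Theorem~\ref{thm:closing} now shows that $G'$ has a $W_k$ minor.
\end{proof}

\section{Conclusion}

We have shown that $f(W_k)=k+\mathcal{O}(\sqrt{k})$.
The error term comes from Theorem~\ref{thm:closing}, where $m$ rows create a total of order $m^2$ new spokes, and these have to offset a total weight of about $k$.
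We do not know whether any error term is needed.
A first step towards the exact value suggested by Liu and Yoo \cite{LY25} would be the following.

\begin{question}
Is there a constant $c$ such that $f(W_k)\leq k+c$ for all $k\geq 3$?
\end{question}

Our proof relies on the symmetry of the wheel, since a spoke lost at one place of the rim is replaced by a new spoke at another.
It does not apply as it stands when the spokes are subdivided to prescribed lengths.
Such graphs have no two disjoint cycles, so they belong to the class studied in \cite{LY25}.
This suggests an asymptotic form of the problem considered there.

\begin{question}
Does $f(H)\leq(1+o(1))\,|V(H)|$ hold for all planar graphs $H$ without two disjoint cycles?
\end{question}

\end{document}
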